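\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbO}{\mathbb O}
\newcommand{\bbS}{\mathbb S}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frn}{\mathfrak n}
\newcommand{\mot}{\mathfrak m}
\newcommand{\bfk}{\mathbf k}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The span of the Two-one values]{Cusp Forms and the Span of the Two-One Multiple Zeta Star Values}
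\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiple zeta star values with entries $2$ and $3$ span all multiple zeta values. We prove that the much larger family in the Two-one formula,
$\zeta^\star(\{2\}^{a_1},1,\dots,\{2\}^{a_r},1)$, behaves differently. Together with $\pi^2$ and all products, it spans a space of dimension $O(1.309^w)$ in weight $w$, whereas Zagier's numbers grow like $(1.3247\ldots)^w$. Hence the motivic Two-one values span an exponentially small part of the motivic multiple zeta values. The loss is caused by cusp forms for $\mathrm{SL}_2(\Z)$. It comes from exact relations of unbounded depth, rather than relations modulo lower depth. The proof rests on a wall-crossing identity: a product of rescaled copies of the single-valued Galois element, taken over the primitive vectors of a lattice, fixes every Two-one value.
\end{abstract}

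\maketitle

\section{Introduction}

A basic way to understand the $\Q$-linear relations among multiple zeta values (MZV) is to ask how much a given family of them spans. Two kinds of answers are known. Some families span everything, as in Brown's theorem \cite{Brown2012}. Others satisfy unexpected relations attached to cusp forms \cite{BroadhurstKreimer,GKZ}, which have mostly been studied in small depth or modulo values of lower depth. In this paper we show that cusp forms control the size of a classical family in all depths at once.

For $\bfk=(k_1,\dots,k_r)$ with $k_1\ge2$ and all $k_j\ge1$, put
\[
\zeta(\bfk)=\sum_{n_1>\dots>n_r\ge1}\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad
\zeta^\star(\bfk)=\sum_{n_1\ge\dots\ge n_r\ge1}\frac1{n_1^{k_1}\cdots n_r^{k_r}},
\]
and
\[
\zeta^\sharp(\bfk)=\sum_{n_1\ge\dots\ge n_r\ge1}\frac{2^{\#\{n_1,\dots,n_r\}}}{n_1^{k_1}\cdots n_r^{k_r}}.
\]
The \emph{weight} of $\bfk$ is $k_1+\dots+k_r$ and its \emph{depth} is $r$. The number $2^{-r}\zeta^\sharp(\bfk)$ is Yamamoto's interpolated value $\zeta^{1/2}(\bfk)$ \cite{Yamamoto}. The following Two-one formula was conjectured by Ohno and Zudilin \cite{OhnoZudilin}.

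\begin{thm}[Zhao \cite{Zhao}]\label{thm:21}
For integers $a_1\ge1$ and $a_2,\dots,a_r\ge0$,
\begin{equation}\label{equ:21}
\zeta^\star(\{2\}^{a_1},1,\dots,\{2\}^{a_r},1)=\zeta^\sharp(2a_1+1,\dots,2a_r+1).
\end{equation}
\end{thm}

We call the numbers \eqref{equ:21} the \emph{Two-one values}. Kh.~and T.~Hessami Pilehrood and Zhao \cite{HHZ} extended \eqref{equ:21} to all star values. Using a theorem of Glanois \cite{Glanois}, they deduced that the $d_w$ star values of weight $w$ with entries in $\{2,3\}$ span all MZV of that weight. Here
\[
\sum_{w\ge0}d_wt^w=\frac1{1-t^2-t^3}.
\]
The Two-one values of weight $w$ are far more numerous: their indices are counted by the Fibonacci number $F_{w-2}$. We prove that they nevertheless span much less.

\begin{defn}
Let $\calT_w$ be the $\Q$-span of all products, of total weight $w$, of Two-one values and powers of $\zeta(2)$. Let $\calT^\mot_w$ be the corresponding subspace of the $d_w$-dimensional space $\calH_w$ of motivic MZV.
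\end{defn}

Write $S_w$ for the space of cusp forms of weight $w$ for $\mathrm{SL}_2(\Z)$, and set
\[
\bbO(t)=\frac{t^3}{1-t^2},\qquad
\bbS(t)=\sum_w\dim S_w\,t^w=\frac{t^{12}}{(1-t^4)(1-t^6)},
\]
\[
\bbS^\flat(t)=\sum_{w\not\equiv2\ (12)}\dim S_w\,t^w=\bbS(t)-\frac{t^{26}}{(1-t^{12})^2}.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
For every $w$ we have $\dim_\Q\calT_w\le\dim_\Q\calT^\mot_w\le b_w$, where
\begin{equation}\label{equ:bw}
\sum_{w\ge0}b_wt^w=\frac1{1-t^2}\cdot\frac1{1-\bbO(t)+\bbS^\flat(t)}.
\end{equation}
In particular, $\dim_\Q\calT_w=O(1.309^w)$.
\end{thm}

Omitting $\bbS^\flat$ from \eqref{equ:bw} gives the bound $d_w$ of Terasoma and Deligne--Goncharov \cite{Terasoma,DG}. We know of no earlier bound for $\calT_w$ with a smaller growth rate than $d_w$. Some values are:
\[
\begin{array}{c|ccccccccc}
w&12&13&14&15&16&17&18&19&20\\\hline
F_{w-2}&55&89&144&233&377&610&987&1597&2584\\
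d_w&12&16&21&28&37&49&65&86&114\\
b_w&11&16&20&26&35&45&59&78&101
\end{array}
\]

\begin{cor}\label{cor:main}
We have $b_w<d_w$ for $w=12$ and all $w\ge14$, and $b_w/d_w\to0$ exponentially. Consequently:
\begin{enumerate}
\item[\upshape(i)] $\calT^\mot_w\ne\calH_w$ in these weights, and $\dim\calT^\mot_w/\dim\calH_w\to0$ exponentially.
\item[\upshape(ii)] The $d_w$ real numbers $\pi^{2j}\zeta^\sharp(k_1,\dots,k_r)$ of weight $w$, with $j,r\ge0$ and all $k_i\ge3$ odd, satisfy at least $d_w-b_w$ independent $\Q$-linear relations.
\end{enumerate}
\end{cor}

The first relation in (ii) is that of Gangl, Kaneko and Zagier \cite{GKZ}, which reads
\[
14\,\zeta^\sharp(9,3)+75\,\zeta^\sharp(7,5)+84\,\zeta^\sharp(5,7)=\frac{249480}{691}\,\zeta(12).
\]
By (i), none of the $55$ Two-one values of weight $12$ makes up for the dimension lost here.

The closest earlier results are as follows. Ma and Tasaka \cite{MaTasaka} expressed the depth two modular relations in terms of $\zeta^{1/2}$. Brown \cite{BrownDepth} conjectured that MZV with odd entries $\ge3$, taken modulo $\zeta(2)$ and modulo \emph{all} MZV of lower depth, have the generating series $1/(1-\bbO y+\bbS y^2)$, where $y$ records the depth. Upper bounds in small depth for the associated matrices are studied in \cite{Tasaka,DMNW}, and Keilthy \cite{Keilthy} relates the conjecture to the block filtration. Those results in higher depth concern associated graded spaces. Theorem~\ref{thm:main} concerns the numbers themselves, allows entries equal to $1$, and has no restriction on the depth.

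All our relations come from one identity. Let $\calU$ be the unipotent motivic Galois group of mixed Tate motives over $\Z$. Let $\eta\in\calU(\R)$ be the inverse of Brown's single-valued element \cite{BrownSV}, and let $\eta_\nu$ be obtained from it by multiplying the part of weight $w$ by $\nu^{-w}$. Precise definitions are given in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:wall}
Let $\im\tau>0$ and $\Lambda=\Z\tau+\Z$. Choose $\theta_0$ with $e^{i\theta_0}\R\cap\Lambda=\{0\}$, and put
\[
E(\tau)=\prod_{\substack{\nu\in\Lambda\ \mathrm{primitive}\\ \theta_0<\arg\nu<\theta_0+2\pi}}\eta_\nu\ \in\ \calU(\C),
\]
with larger arguments to the left. Then $E(\tau)$ fixes every motivic Two-one value. Modulo brackets of length at least three in the generators $\sigma_3,\sigma_5,\dots$,
\begin{equation}\label{equ:logE}
\log E(\tau)\equiv\sum_{\substack{k>l\ge3\\ k,l\ \mathrm{odd}}}C_{k,l}(\tau)\,[\sigma_l,\sigma_k],
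\qquad
C_{k,l}(\tau)=\sum_{\lambda,\mu\in\Lambda\setminus\{0\}}\frac{\sgn\im(\mu/\lambda)}{\lambda^k\mu^l}.
\end{equation}
\end{thm}

To prove this, we form a noncommutative product over $\Lambda$, ordered by height in a direction $\theta$, and let $\theta$ make a full turn. The product jumps by $\eta_\nu$ when $\theta$ crosses $\arg\nu$, and it must return to its initial value. The shape of the argument is borrowed from the wall-crossing formulas of Kontsevich and Soibelman \cite{KS}. Changes of lattice order have been used for multiple Eisenstein series by Bachmann and Kanno \cite{BachmannKanno} and Yu \cite{Yu}, following an earlier idea of Bachmann.

We do not determine $\dim\calT^\mot_w$ exactly. Theorem~\ref{thm:wall} gives relations for the cusp forms of every weight, but our count of their consequences omits the weights $26,38,50,\dots$. This is why $\bbS^\flat$ appears in place of $\bbS$. The loss should be small. Since $\zeta^\sharp(\bfk)\equiv2^r\zeta(\bfk)$ modulo lower depth, Brown's conjecture for real MZV would bound $\dim\calT_w$ from below by the coefficients of $1/(1-\bbO+\bbS)$. Their growth rate is about $1.30795$, and that of $b_w$ is about $1.30821$.

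\section{Preliminaries and notations}\label{sec:prelim}

Let $X,Y$ be noncommuting variables of weight one, and put $Z=-X-Y$. On a graded object, $\delta_c$ denotes multiplication by $c^w$ in weight $w$. Let $G(t)$ be the solution on $(0,1)$ of
\begin{equation}\label{equ:KZ}
G'(t)=\Big(\frac Xt+\frac Y{t-1}\Big)G(t),\qquad G(t)=\Big(\sum_{n\ge0}G_nt^n\Big)t^X,\quad G_0=1.
\end{equation}
The Drinfeld associator is $\Phi=\lim_{t\to1}(1-t)^{-Y}G(t)$. Its coefficient of $X^{k-1}Y$ is $-\zeta(k)$. For a group-like series $g$, define
\[
\alpha_g:\ X\mapsto X,\quad Y\mapsto g^{-1}Yg,\qquad\qquad g\circ h=g\,\alpha_g(h).
\]
Then $\alpha_{g\circ h}=\alpha_g\alpha_h$. We use three standard facts from \cite{DG,Brown2012,Drinfeld}. They are reviewed in \cite[\S\S1--3]{BrownDepth}, where words are written in the opposite order.

\begin{enumerate}
\item[(M1)] The graded algebra $\calH$ of motivic MZV is spanned by the coefficients of a series $\Phi^\mot$, which the period homomorphism $\calH\to\R$ sends to $\Phi$. We identify a point of $\Spec\calH$ with the image of $\Phi^\mot$. The pro-unipotent group $\calU$ is a group of group-like series under $\circ$, and it acts on $\Spec\calH$ by $\circ$. There is a graded $\calU$-equivariant isomorphism $\Spec\calH\cong\calU\times\mathbb A^1$, the last coordinate being $\zeta^\mot(2)$.

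\item[(M2)] The graded Lie algebra $\frg$ of $\calU$ consists of Lie polynomials in $X,Y$. It is free on generators $\sigma_k$ of weight $k=3,5,7,\dots$, normalized so that $X^{k-1}Y$ has coefficient $1$ in $\sigma_k$. The infinitesimal action of $\psi\in\frg$ is $h\mapsto\psi h+\partial_\psi h$, where $\partial_\psi$ is the derivation $X\mapsto0$, $Y\mapsto[Y,\psi]$.

\item[(M3)] The Lie algebra $\frg$ lies in Drinfeld's $\mathfrak{grt}_1$. In particular, every $\psi\in\frg$ satisfies
\[
[Y,\psi(X,Y)]+[Z,\psi(X,Z)]=0.
\]
\end{enumerate}

The points $\Phi$ and $\overline\Phi=\delta_{-1}\Phi$ give the same value to $\zeta^\mot(2)$. So there is a unique $\eta\in\calU(\R)$ with
\[
\eta\circ\Phi=\overline\Phi.
\]
We put $\eta_\nu=\delta_{1/\nu}\eta$. Applying $\delta_{-1}$ to the defining equation shows that $\delta_{-1}\eta$ is the inverse of $\eta$ in $\calU$. Thus $\log\eta$ has only odd weights, and contains no brackets of length two. The coefficient of $X^{k-1}Y$ is additive under $\circ$, so
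\begin{equation}\label{equ:logeta}
\log\eta_\nu=\sum_{k\ge3\ \mathrm{odd}}2\zeta(k)\nu^{-k}\sigma_k+(\text{brackets of length}\ge3).
\end{equation}

For a word $W$ in $Y,Z$, let $h[W]$ be the coefficient of $W$ when a series $h$ is written in the letters $Y,Z$. Given $\bfk$ of weight $w$ with $k_1\ge2$, put $W=Z^{k_1-1}YZ^{k_2-1}Y\cdots YZ^{k_r-1}$. The usual integral representation of star values (cf.\ \cite[\S1.2]{HiroseSato}) says that
\begin{equation}\label{equ:star}
\zeta^\star(\bfk)=(-1)^w\big(\Phi[WY]-\Phi[WZ]\big).
\end{equation}
Indeed, the coefficient in \eqref{equ:KZ} equals $-Z/t-Y/(t(1-t))$. Hence the functions $f_W=(-1)^{|W|+1}(G[WY]-G[WZ])$, which vanish at $0$, satisfy
\[
f_\emptyset'=\frac1{1-t},\qquad f_{ZW}'=\frac{f_W}t,\qquad f_{YW}'=\frac{f_W}{t(1-t)}.
\]
So $f_W=\sum_{n_1\ge\dots\ge n_r\ge1}t^{n_1}n_1^{-k_1}\cdots n_r^{-k_r}$, and we let $t\to1$. The motivic star value is given by \eqref{equ:star} with $\Phi^\mot$ in place of $\Phi$.

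\begin{defn}
Each $\partial_\psi$ preserves the two-sided ideal $(Y^2)$. Let $\frn$ be the kernel of the action of $\frg$ on $\Q\langle X,Y\rangle/(Y^2)$, that is,
\[
\frn=\{\psi\in\frg:\ [Y,\psi]\in(Y^2)\}.
\]
It is a graded ideal of $\frg$. We write $\frn_\C=\frn\otimes\C$.
\end{defn}

\begin{lem}\label{lem:invariant}
The ideal $\frn$ annihilates $\calT^\mot_w$ for every $w$.
\end{lem}

\begin{proof}
Let $\psi\in\frn$. Substituting $Z$ for $Y$ gives $[Z,\psi(X,Z)]\in(Z^2)$. By (M3), we get $[Y,\psi]\in(Z^2)$. So $\partial_\psi$ takes values in $(Z^2)$.

Write $\psi\equiv\psi_0\pmod{(Z^2)}$, where $\psi_0$ is a combination of words in $Y,Z$ that do not contain $ZZ$. Then $[Y,\psi_0]$ is also such a combination, and therefore it vanishes. Hence $\psi_0$ is a polynomial in $Y$. A Lie polynomial with no linear term contains no power of $Y$, so $\psi_0=0$.

It follows that $\psi h+\partial_\psi h\in(Z^2)$ for every series $h$. Thus $\psi$ annihilates $\Phi^\mot[V]$ whenever the word $V$ does not contain $ZZ$. For a Two-one index, the word $W$ in \eqref{equ:star} does not contain $ZZ$ and ends in $Y$, so this applies to $WY$ and $WZ$. Finally, $\psi$ acts on $\calH$ as a derivation and annihilates $\zeta^\mot(2)$.
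\end{proof}

To construct elements of $\frn$, we factor $Y$. Take a quiver with two vertices, a loop $X$ at the first vertex, and arrows $u,v$ in opposite directions, so that $uv$ is a loop at the first vertex. Consider its completed path algebra over $\C$ modulo the relation
\[
vu=0.
\]
Give $u$ and $v$ weight $1/2$, and put $Y=uv$. The paths not containing $vu$ form a topological basis. The loops at the first vertex form $\C\langle\!\langle X,Y\rangle\!\rangle/(Y^2)$. The loops at the second vertex form the free algebra
\[
\calA=\C\langle\!\langle a_2,a_3,\dots\rangle\!\rangle,\qquad a_k=vX^{k-1}u .
\]
The action of $\calU(\C)$ extends to the path algebra by
\[
\alpha_g(X)=X,\qquad\alpha_g(u)=g^{-1}u,\qquad\alpha_g(v)=vg .
\]
Let $\calA_N$ be the finite-dimensional quotient of $\calA$ by the terms of weight $>N$.

\begin{lem}\label{lem:inner}
Let $g\in\calU(\C)$. If $\alpha_g$ is an inner automorphism of $\calA_N$ for every $N$, then every homogeneous component of $\log g$ lies in $\frn_\C$.
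\end{lem}

\begin{proof}
Let $\psi$ be the component of weight $w$. Put $j=w+1$ and $N=2w+2$. On $\calA_N$, the map $\alpha_g$ is conjugation by an element with constant term $1$. Taking logarithms, we find $n\in\calA$ of weight $w$ with $v[\psi,X^j]u=[n,vX^ju]$. That is,
\[
(v\psi-nv)X^ju=vX^j(\psi u-un).
\]
Write $v\psi-nv=\sum_{i=0}^wc_ivX^i$ and $\psi u-un=\sum_{i=0}^wX^iuc_i'$, with $c_i,c_i'\in\calA$ of weight $w-i$. Then
\[
\sum_ic_ia_{i+j+1}=\sum_ia_{i+j+1}c_i'.
\]
The letters $a_{i+j+1}$ have weight $>w$, so they occur in none of the coefficients. Hence $c_i=c_i'$ is a scalar for each $i$, and it vanishes for $i<w$. The scalar $c_w$ is the coefficient of $X^w$ in $\psi$, which is zero. Therefore $v\psi=nv$ and $\psi u=un$. This gives $Y\psi=unv=\psi Y$ modulo $(Y^2)$.
\end{proof}

In the next three sections we fix $N$, compute modulo terms of weight $>N$, and give $\calA_N$ an algebra norm. Let $(I,\succ)$ be a totally ordered set, and let $x_i$ $(i\in I)$ have zero constant term and satisfy $\sum\|x_i\|<\infty$. The \emph{ordered product} is
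\begin{equation}\label{equ:ordered}
\prod_{i\in I}(1+x_i)=\sum_{r=0}^N\ \sum_{i_1\succ\dots\succ i_r}x_{i_1}\cdots x_{i_r}.
\end{equation}

\section{Ordered product identities}

Put
\[
A(z)=1-v(z-X)^{-1}u=1-\sum_{k\ge2}a_kz^{-k},
\]
and consider the two absolutely convergent products
\[
P^+(z)=\cdots A(z+1)A(z)A(z-1)\cdots,\qquad
P^-(z)=\cdots A(z-1)A(z)A(z+1)\cdots.
\]
Their coefficients are multitangent functions. The next lemma says that reversing the order is a Galois operation. The computation of the polar part in its proof is a form of the reduction to monotangents of \'Ecalle and Bouillot \cite{Bouillot}.

\begin{lem}\label{lem:row}
We have $\alpha_\eta(P^+(z))=P^-(z)$.
\end{lem}

\begin{proof}
Near $z=0$, write
\[
h(z)=\cdots A(z+2)A(z+1)=\sum_jh_jz^j,\qquad
\tilde h(z)=A(z-1)A(z-2)\cdots=\sum_j\tilde h_jz^j.
\]
We first show that
\begin{equation}\label{equ:vPhi}
v\Phi=\sum_jh_jvX^j,\qquad\Phi^{-1}u=\sum_jX^ju\tilde h_j .
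\end{equation}
Put $U_n=G_0+\dots+G_n$, and let $R$ be right multiplication by $X$. Equation \eqref{equ:KZ} gives $(n+R-X)G_n=-uvU_{n-1}$. Hence
\[
vU_n=A(n+R)\,vU_{n-1},
\]
where $A(n+R)$ is expanded in powers of $R$. So $vU_n\to\sum_jh_jvX^j$. Since $vY=0$, Abel's theorem gives $v\Phi=\lim_{t\to1}vG(t)=\lim_nvU_n$. This is the first identity.

For the second, write $G(t)^{-1}=t^{-X}\sum_nK_nt^n$ and $V_n=K_0+\dots+K_n$. Then
\[
nK_n-XK_n+K_nX=V_{n-1}uv.
\]
If $L$ denotes left multiplication by $X$, this gives $V_nu=V_{n-1}u\,A(L-n)$, with the coefficients of $A(L-n)$ acting on the right. We conclude as before, using $Yu=0$.

The polar part of $z^j(z-X)^{-1}$ at $0$ is $X^j(z-X)^{-1}$. By \eqref{equ:vPhi}, the polar part of $P^+=hA\tilde h$ at $0$ is therefore
\[
-v\Phi\,(z-X)^{-1}\Phi^{-1}u .
\]
Since $P^-(z)=\delta_{-1}P^+(-z)$, the polar part of $P^-$ is the same expression with $\overline\Phi$ in place of $\Phi$. Moreover,
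\[
\alpha_\eta(v\Phi)=v(\eta\circ\Phi)=v\overline\Phi,\qquad
\alpha_\eta(\Phi^{-1}u)=\overline\Phi^{\,-1}u.
\]
Thus $\alpha_\eta(P^+)-P^-$ is $1$-periodic and entire. Both $P^\pm$ tend to $1$ as $|\im z|\to\infty$, because $\sum_n|z+n|^{-2}\to0$. Liouville's theorem finishes the proof.
\end{proof}

\begin{cor}\label{cor:row}
For $\nu\in\C^\times$, the automorphism $\alpha_\nu:=\alpha_{\eta_\nu}$ sends $\prod_{n\in\Z}A(z+n\nu)$ to $\prod_{n\in\Z}A(z-n\nu)$.
\end{cor}

\begin{proof}
The two products are $\delta_{1/\nu}P^\pm(z/\nu)$, and $\alpha_\nu=\delta_{1/\nu}\alpha_\eta\delta_\nu$.
\end{proof}

\section{Lattice identities: lexicographic orders}

The product of $A(z+\lambda)$ over $\Lambda=\Z\tau+\Z$ is not absolutely convergent, because of the letter $a_2$. We remove this term by a conjugation. Put $b=-a_2$, $p(\lambda)=\lambda^{-2}$ for $\lambda\ne0$, and $p(0)=0$. Then
\[
B_\lambda(z):=e^{-bp(\lambda)/2}A(z+\lambda)e^{-bp(\lambda)/2}=1+O(|\lambda|^{-3})
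\]
as $|\lambda|\to\infty$, uniformly for bounded $z$.

Let $\succ$ be a translation-invariant total order on $\Lambda$, and let $\varepsilon(\mu)\in\{0,\pm1\}$ be the sign of $\mu$ for this order. Define
\begin{equation}\label{equ:phi}
\varphi(\lambda)=\frac14\sum_{\mu\in\Lambda}\varepsilon(\mu)\big(p(\lambda+\mu)-p(\lambda-\mu)\big).
\end{equation}
The difference in the summand is $O(|\lambda|/|\mu|^3)$ for $|\mu|>2|\lambda|$. Estimating the remaining terms trivially, we obtain
\begin{equation}\label{equ:log}
\sum_{\mu\in\Lambda}|p(\lambda+\mu)-p(\lambda-\mu)|=O\big(\log(2+|\lambda|)\big).
\end{equation}
Since $b$ is nilpotent,
\begin{equation}\label{equ:factor}
e^{b\varphi(\lambda)}B_\lambda e^{-b\varphi(\lambda)}-1
=\sum_{j=0}^N\frac{\varphi(\lambda)^j}{j!}(\ad b)^j(B_\lambda-1)
=O\Big(\frac{\log^N|\lambda|}{|\lambda|^3}\Big).
\end{equation}
So the ordered product
\[
P_\succ(z)=\prod_{\lambda\in\Lambda}e^{b\varphi(\lambda)}B_\lambda(z)e^{-b\varphi(\lambda)}
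\]
converges absolutely. It is meromorphic in $z$, with poles only in $\Lambda$.

For a basis $(\mu,\nu)$ of $\Lambda$, put $\gamma(\nu)=\sum_m\sum_np(m\mu+n\nu)$. This depends only on $\pm\nu$. The transformation law of the Eisenstein series of weight two gives
\[
\gamma(c\tau+d)=\gamma(1)-\frac{2\pi ic}{c\tau+d}.
\]
In particular, $\gamma(\nu)$ is bounded as $\nu$ runs over the primitive vectors.

\begin{lem}\label{lem:lex}
Let $\succ$ be the lexicographic order of a basis $(\mu,\nu)$: thus $m\mu+n\nu\succ0$ if $m>0$, or if $m=0$ and $n>0$. Then
\[
\lim_{M\to\infty}\prod_{|m|\le M}\ \prod_{n\in\Z}A(z+m\mu+n\nu)=e^{b\gamma(\nu)/2}\,P_\succ(z)\,e^{b\gamma(\nu)/2}.
\]
\end{lem}

\begin{proof}
For a finite set $I\subset\Lambda$, put
\[
\gamma_I=\sum_{\lambda\in I}p(\lambda),\qquad
\varphi_I(\lambda)=\frac12\sum_{\lambda'\in I}\varepsilon(\lambda'-\lambda)p(\lambda').
\]
Comparing the exponentials at the two ends and between consecutive factors gives
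\[
\prod_{\lambda\in I}A(z+\lambda)
=e^{b\gamma_I/2}\Big(\prod_{\lambda\in I}e^{b\varphi_I(\lambda)}B_\lambda(z)e^{-b\varphi_I(\lambda)}\Big)e^{b\gamma_I/2}.
\]
By absolute convergence, this also holds when $I$ is the strip $|m|\le M$.

The row sums $\sum_np(m\mu+n\nu)$ decay exponentially in $|m|$, and the sums $\sum_n|p(m\mu+n\nu)|$ are bounded in $m$. Hence $\varphi_I(\lambda)$ is bounded uniformly in $M$ and $\lambda$. Summing \eqref{equ:phi} by rows shows that $\varphi_I(\lambda)\to\varphi(\lambda)$ as $M\to\infty$. Also $\gamma_I\to\gamma(\nu)$. The lemma follows by dominated convergence in \eqref{equ:ordered}.
\end{proof}

\begin{cor}\label{cor:jump}
Let $\succ$ and $\succ'$ be the lexicographic orders of $(\mu,\nu)$ and $(\mu,-\nu)$. Fix $z_0\notin\Lambda$, and put $Q_\succ(z)=P_\succ(z)P_\succ(z_0)^{-1}$. Then $Q_{\succ'}(z)=\beta_\nu(Q_\succ(z))$, where
\[
\beta_\nu(x)=c_\nu\,\alpha_\nu(x)\,c_\nu^{-1},\qquad
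c_\nu=e^{-b\gamma(\nu)/2}\,\alpha_\nu\big(e^{b\gamma(\nu)/2}\big).
\]
Moreover, $\beta_\nu=1+O(|\nu|^{-3})$ in $\operatorname{End}(\calA_N)$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:row} to each row in Lemma~\ref{lem:lex}. This gives $P_{\succ'}(z)=c_\nu\alpha_\nu(P_\succ(z))c_\nu'$, with $c_\nu'$ independent of $z$. The factor $c_\nu'$ cancels in $Q_{\succ'}$. Since $\log\eta$ starts in weight three, $\alpha_\nu=1+O(|\nu|^{-3})$. Since $\gamma(\nu)$ is bounded, the same estimate holds for $c_\nu$.
\end{proof}

\section{Lattice identities: general case}

We now rotate the order. Its jumps occur at a dense set of directions, so we must check that they account for the entire variation of the product.

Let $\Theta$ be the set of $\theta\in[\theta_0,\theta_0+2\pi]$ that are not arguments of nonzero lattice vectors. Each $\theta\in\Theta$ defines an order with sign function
\[
\varepsilon_\theta(\lambda)=\sgn\im(e^{-i\theta}\lambda).
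\]
Write $\varphi_\theta$, $P_\theta$ and $Q_\theta$ for the corresponding objects.

Consider the step functions on $\Theta$ with finitely many jumps, all at arguments of lattice vectors. Let $\calJ$ be their closure for the norm $\sup|f|+\operatorname{Var}(f)$, where $\operatorname{Var}$ is the total variation. This is a Banach algebra. Every $f\in\calJ$ satisfies
\begin{equation}\label{equ:jumps}
f(\theta_0+2\pi)-f(\theta_0)=\sum_{\nu\ \mathrm{primitive}}\big(f(\arg\nu+0)-f(\arg\nu-0)\big).
\end{equation}
Indeed, both sides are continuous linear forms, and they agree on step functions.

\begin{lem}\label{lem:purejump}
For $z\notin\Lambda$, the function $\theta\mapsto Q_\theta(z)$ belongs to $\calJ\otimes\calA_N$. For every primitive $\nu$,
\[
Q_{\arg\nu+0}(z)=\beta_\nu\big(Q_{\arg\nu-0}(z)\big).
\]
\end{lem}

\begin{proof}
Each function $\theta\mapsto\varepsilon_\theta(\mu)$ has norm at most $5$ in $\calJ$. By \eqref{equ:log}, the series \eqref{equ:phi} converges absolutely in $\calJ$, and its norm is $O(\log(2+|\lambda|))$. Thus \eqref{equ:factor} holds in the norm of $\calJ\otimes\calA_N$.

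For distinct $\lambda_1,\dots,\lambda_r$, the indicator function of the condition $\lambda_1\succ\dots\succ\lambda_r$ is
\[
\prod_{i<r}\frac{1+\varepsilon_\theta(\lambda_i-\lambda_{i+1})}2,
\]
and it has norm at most $3^r$. So the expansion \eqref{equ:ordered} of $P_\theta(z)$ converges absolutely in $\calJ\otimes\calA_N$. The inverse of $P_\theta(z_0)$ is a polynomial in $P_\theta(z_0)-1$. This proves the first assertion.

One-sided limits may now be taken term by term. Complete $\nu$ to a basis $(\mu,\nu)$ with $\im(\mu/\nu)>0$. As $\theta$ tends to $\arg\nu$ from below, $\varepsilon_\theta$ tends pointwise to the sign function of the lexicographic order of $(\mu,\nu)$. From above, it tends to that of $(\mu,-\nu)$. Corollary~\ref{cor:jump} gives the second assertion.
\end{proof}

\begin{thm}\label{thm:general}
Every homogeneous component of $\log E(\tau)$ lies in $\frn_\C$.
\end{thm}

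\begin{proof}
The product $E(\tau)$ converges absolutely in each weight, since $\sum|\nu|^{-3}<\infty$. Form the ordered product
\[
\beta(\theta)=\prod_{\theta_0<\arg\nu<\theta}\beta_\nu
\]
over primitive vectors. The operators $\beta_\nu-1$ raise the weight and have summable norms. Hence $\beta$ and $\beta^{-1}$ belong to $\calJ\otimes\operatorname{End}(\calA_N)$, and
\[
\beta(\arg\nu+0)=\beta_\nu\,\beta(\arg\nu-0).
\]
By Lemma~\ref{lem:purejump}, the function $\beta(\theta)^{-1}Q_\theta(z)$ belongs to $\calJ\otimes\calA_N$ and has no jumps. By \eqref{equ:jumps}, its values at the two endpoints are equal. Since $\theta_0$ and $\theta_0+2\pi$ define the same order, the automorphism $\beta(\theta_0+2\pi)$ fixes $Q_{\theta_0}(z)$ for all $z\notin\Lambda$.

It therefore fixes the Laurent coefficients of $Q_{\theta_0}$ at $z=0$. For $k\ge2$, the coefficient of $z^{-k}$ is $-a_k$ modulo products of two or more letters. These coefficients generate $\calA_N$, so $\beta(\theta_0+2\pi)=1$.

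The inner automorphisms of $\calA_N$ form a normal subgroup of its automorphism group. This subgroup is closed, being the image of a homomorphism of algebraic groups. Modulo this subgroup, $\beta_\nu$ equals $\alpha_\nu$. Passing to the limit over finite sets of primitive vectors, we find that $\alpha_{E(\tau)}=\prod\alpha_\nu$ is inner on $\calA_N$. Since $N$ is arbitrary, Lemma~\ref{lem:inner} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
The first assertion follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:invariant}.

For the second, put $\ell_\nu=\sum_k2\zeta(k)\nu^{-k}\sigma_k$, so that $\ell_{-\nu}=-\ell_\nu$. By \eqref{equ:logeta} and the Baker--Campbell--Hausdorff formula,
\[
\log E(\tau)\equiv\sum_\nu\ell_\nu+\frac12\sum_{\arg\nu'>\arg\nu}[\ell_{\nu'},\ell_\nu].
\]
The linear term vanishes. Let $H$ be the set of primitive vectors with argument in $(\theta_0,\theta_0+\pi)$. The pairs with $\nu\in H$ and $\nu'\in-H$ contribute a multiple of $[\sum_H\ell_\nu,\sum_H\ell_\nu]=0$. The pairs in $H$ and the pairs in $-H$ contribute equally. Hence
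\[
\log E(\tau)\equiv\sum_{\substack{\nu,\nu'\in H\\ \arg\nu'>\arg\nu}}[\ell_{\nu'},\ell_\nu]
=\frac18\sum_{\nu,\nu'\ \mathrm{primitive}}\sgn\im(\nu'/\nu)\,[\ell_{\nu'},\ell_\nu].
\]
The factors $\zeta(k)\zeta(l)$ turn the sum over primitive vectors into a sum over all nonzero vectors. We obtain $\frac12\sum_{k,l}C_{k,l}[\sigma_l,\sigma_k]$. Since $C_{l,k}=-C_{k,l}$, this is \eqref{equ:logE}.
\end{proof}

\section{Some applications}

We first show that, as $\tau$ varies, \eqref{equ:logE} gives one relation for each cusp form. For $f\in S_w$, put
\[
L^*(f,k)=\int_0^\infty f(iy)y^{k-1}\,dy=(2\pi)^{-k}\Gamma(k)L(f,k).
\]
The next lemma is an instance of Descartes' rule of signs. Chebyshev system arguments for modular $L$-values are developed by Wang \cite{Wang}. We claim no novelty for the lemma, and include a proof for completeness.

\begin{lem}\label{lem:periods}
Let $s=\dim S_w\ge1$, and let $k_1,\dots,k_s>w/2$ be distinct real numbers. Then the linear forms $f\mapsto L^*(f,k_i)$ on $S_w$ are linearly independent.
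\end{lem}

\begin{proof}
Otherwise they all vanish at some $f\ne0$ with real Fourier coefficients. We can write $f=\Delta^s\,M\,q(j)$, where $M$ is a monomial in $E_4,E_6$ and $q$ is a polynomial of degree $<s$. On the ray $\{iy:y>1\}$, the forms $\Delta$ and $M$ do not vanish and $j$ is injective. So the real function $F(x)=e^{wx/2}f(ie^x)$ changes sign on $(0,\infty)$ at points $x_1,\dots,x_m$ with $m<s$.

We have $F(-x)=(-1)^{w/2}F(x)$. Put $\chi=\cosh$ if $4\mid w$, and $\chi=\sinh$ otherwise. Then
\[
0=L^*(f,k_i)=2\int_0^\infty F(x)\,\chi\big((k_i-w/2)x\big)\,dx .
\]
Choose a nonzero real combination $h$ of the functions $\chi((k_i-w/2)x)$, $i\le m+1$, that vanishes at $x_1,\dots,x_m$. It is a sum of at most $2m+2$ real exponentials. By Rolle's theorem, it has at most $2m+1$ real zeros, counted with multiplicity. As $h$ is even or odd, its positive zeros are exactly $x_1,\dots,x_m$, and they are simple. So $Fh$ does not change sign on $(0,\infty)$, which contradicts $\int_0^\infty Fh\,dx=0$.
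\end{proof}

The $C_{k,l}$ are double Eisenstein series of the type studied by Diamantis and O'Sullivan \cite{DO}. The unfolding below is a special case of their kernel formula, which extends one of Zagier.

\begin{lem}\label{lem:C}
Let $w$ be even and $s=\dim S_w\ge1$. For any distinct odd integers $k_1,\dots,k_s$ in $(w/2,w-3]$, the functions $C_{k_i,w-k_i}(\tau)$ are linearly independent over $\C$.
\end{lem}

\begin{proof}
Let $k>l\ge3$ be odd with $k+l=w$, and put
\[
g_l(\tau)=\sum_{m>0}\sum_{n\in\Z}(m\tau+n)^{-l}
=\frac{(-2\pi i)^l}{(l-1)!}\sum_{n\ge1}\Big(\sum_{d\mid n}d^{l-1}\Big)e^{2\pi in\tau}.
\]
In the definition of $C_{k,l}$, write $\lambda$ as a positive multiple of a primitive vector and sum over $\mu$ first. With $\Gamma=\mathrm{SL}_2(\Z)$ and $\Gamma_\infty$ its upper triangular subgroup, we get
\[
C_{k,l}=4\zeta(k)\sum_{M\in\Gamma_\infty\backslash\Gamma}g_l|_wM .
\]

Let $f=\sum c(n)e^{2\pi in\tau}\in S_w$ be a normalized Hecke eigenform, and write $\tau=x+iy$. As $y\to0$, we have $|f|=O(y^{-w/2})$, and Parseval's identity gives $\int_0^1|g_l|\,dx=O(y^{1/2-l})$. Since $l\le w/2-1$, the function $g_l\bar fy^{w-2}$ is absolutely integrable on $[0,1]\times(0,\infty)$. We may therefore unfold the Petersson integral:
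\begin{align*}
\langle C_{k,l},f\rangle
&=4\zeta(k)\frac{(-2\pi i)^l}{(l-1)!}\,\frac{(w-2)!}{(4\pi)^{w-1}}\sum_{n\ge1}\frac{c(n)\sum_{d\mid n}d^{l-1}}{n^{w-1}}\\
&=4\,\frac{(-2\pi i)^l}{(l-1)!}\,\frac{(w-2)!}{(4\pi)^{w-1}}\,L(f,w-1)\,L(f,k).
\end{align*}
The second equality is the usual comparison of Euler products. Also $L(f,w-1)\ne0$, because its Euler product converges absolutely. A nontrivial relation among the $C_{k_i,w-k_i}$ would thus give a nontrivial relation among the $L^*(f,k_i)$, with the same coefficients for every eigenform $f$. This contradicts Lemma~\ref{lem:periods}.
\end{proof}

\begin{rem}
For fixed $f$, the last formula shows that $\langle C_{k,l},f\rangle$ is proportional to $(-1)^{(l-1)/2}\binom{w-2}{l-1}L^*(f,k)$. Since $L^*(\Delta,9):L^*(\Delta,7)=14:9$, the weight $12$ part of $\log E(\tau)$ is proportional to $[\sigma_3,\sigma_9]-3[\sigma_5,\sigma_7]$. This is the combination that Ihara found to vanish in depth two; see \cite[\S1.3]{BrownDepth}.
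\end{rem}

We can now count. The method of non-overlapping leading words is due to Anick \cite{Anick}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The period map sends $\calT_w^\mot$ onto $\calT_w$. By Lemma~\ref{lem:invariant}, $\calT_w^\mot$ lies in the ring $\calH^\frn$ of $\frn$-invariants. By (M1), this ring is the tensor product of $\Q[\zeta^\mot(2)]$ with the graded dual of the enveloping algebra of $\frg/\frn$. It therefore suffices to bound the Hilbert series of
\[
\mathcal B=\C\langle\sigma_3,\sigma_5,\dots\rangle/(\frn_\C)
\]
coefficientwise by $1/(1-\bbO+\bbS^\flat)$.

Call $\sigma_k$ \emph{marked} if $k\equiv7\pmod{12}$. Order the letters so that $\sigma_7>\sigma_{19}>\sigma_{31}>\cdots$ and every marked letter exceeds every unmarked one. Compare words of equal weight by the following rules, applied in turn:
\begin{enumerate}
\item the shorter word is larger;
\item the word with more marked letters is larger;
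\item the lexicographically larger word is larger.
\end{enumerate}
This order is compatible with concatenation, and there are finitely many words in each weight.

Let $w\ge12$ be even with $w\not\equiv2\pmod{12}$, so that $s=\dim S_w=\lfloor w/12\rfloor$. For $0\le j<s$, put
\[
k_j=12j+7,\qquad l_j=w-k_j\ge5 .
\]
No two marked letters have total weight $w$. So $\sigma_{l_j}$ is unmarked, and the $s$ unordered pairs $\{k_j,l_j\}$ are distinct. By Lemma~\ref{lem:C} and the antisymmetry of $C_{k,l}$, the functions $C_{k_j,l_j}$ are linearly independent.

Now take linear combinations of the weight $w$ parts of $\log E(\tau)$ for suitable values of $\tau$. By Theorem~\ref{thm:general} and \eqref{equ:logE}, we obtain elements $r_0,\dots,r_{s-1}\in\frn_\C$ such that, for $0\le i<s$, the coefficient of $[\sigma_{k_i},\sigma_{l_i}]$ in $r_j$ is $1$ if $i=j$ and $0$ otherwise.

The element $r_j$ has no words of length one. Apart from $\sigma_{k_j}\sigma_{l_j}$ and $\sigma_{l_j}\sigma_{k_j}$, each of its words of length two has either no marked letter or a single marked letter $\sigma_{12i+7}$ with $i\ge s$. So its largest word is $\sigma_{k_j}\sigma_{l_j}$.

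Call these largest words \emph{forbidden}, for all such $w$ and $j$. Their generating series is $\bbS^\flat$. In $\mathcal B$, a word containing a forbidden word is a combination of smaller words. Hence $\mathcal B$ is spanned by the words containing none. A forbidden word consists of a marked letter followed by an unmarked one, so two occurrences never overlap. By inclusion--exclusion, the words containing none have the generating series
\[
\sum_{n\ge0}(\bbO-\bbS^\flat)^n=\frac1{1-\bbO+\bbS^\flat}.
\]
This proves $\dim\calT_w^\mot\le b_w$.

It remains to estimate $b_w$. The series $\bbS'(t)/t^2$ has nonnegative coefficients and is less than $3$ at $t=0.764$. So on $(0,0.764]$ we have
\[
(\bbS^\flat)'(t)\le\bbS'(t)<3t^2\le\bbO'(t),
\]
and $1-\bbO+\bbS^\flat$ is decreasing there. At $t=0.764$ we have $\bbO<1.072$ and $\bbS^\flat>0.073$, so it is positive on the whole interval. By Pringsheim's theorem, the series \eqref{equ:bw} converges at $0.764$. Since $1/0.764<1.309$, we get $b_w=O(1.309^w)$.
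\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $(1-t^2)(1-\bbO)=1-t^2-t^3$, we have
\[
\sum_w(d_w-b_w)t^w=\bbS^\flat\cdot\frac1{1-t^2-t^3}\cdot\frac1{1-\bbO+\bbS^\flat}.
\]
All three factors have nonnegative coefficients. Hence $d_w-b_w\ge d_{w-12}$, which is positive for $w=12$ and $w\ge14$. Moreover, $d_w$ is asymptotic to a constant times $(1.3247\ldots)^w$, so $b_w/d_w\to0$ exponentially. Part (i) now follows from Theorem~\ref{thm:main} and $\dim\calH_w=d_w$.

The numbers in (ii) are counted by the series $1/((1-t^2)(1-\bbO))=\sum d_wt^w$. By Theorem~\ref{thm:21} they lie in $\calT_w$, whose dimension is at most $b_w$.
\end{proof}

\end{document}
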